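\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
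\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Meromorphic Jacobi forms and the differential relations among their Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Creutzig, and Rolen proved that the Fourier coefficients of the Kac--Wakimoto Jacobi forms of negative index are mixed partial theta functions. We show that this decomposition is unique and cannot be simplified. More generally, we determine all algebraic and differential relations among the Fourier coefficients of meromorphic Jacobi forms in one elliptic variable, for all non-zero indices at once and with no condition on the poles. We then turn to definite matrix index and torsion poles, in any number of variables. There a Fourier coefficient is either a finite sum of quasimodular forms times powers of $q$, or it satisfies no algebraic differential equation. A wall-crossing criterion decides which.
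\end{abstract}
\maketitle

\section{Introduction and statement of results}

By the theta decomposition of Eichler and Zagier \cite{EZ}, the Fourier coefficients of a holomorphic Jacobi form are modular forms, up to powers of $q$. Poles in the elliptic variable destroy this property, and much work has gone into finding what replaces it. The guiding examples come from the characters of Kac and Wakimoto \cite{KW}:
\[
\phi_{M,N}(z;\tau):=\frac{\vartheta\left(z+\frac12;\tau\right)^M}{\vartheta(z;\tau)^N}=:\sum_{r\in\frac{M-N}2+\Z}\chi(M,N,r;\tau)\zeta^r\qquad(0<\im z<\im\tau).
\]
Here $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, $\zeta:=e(z)$, and $\vartheta(z;\tau):=\sum_{n\in\frac12+\Z}q^{n^2/2}e(n(z+\frac12))$.

In positive index, such coefficients are built from mock modular forms \cite{BF,DMZ,Ol,Zw}. The main theorem of Bringmann, Creutzig, and Rolen \cite[Theorem 1.1]{BCR} concerns negative index. It says that for even $M<N$ the function $\chi(M,N,r;\tau)$ is a \emph{mixed partial theta function}, that is, a combination of partial theta functions with quasimodular coefficients. Bringmann, Rolen, and Zwegers \cite{BRZ} extended this to all meromorphic Jacobi forms of negative index, using partial theta functions evaluated at the poles. Examples of negative definite matrix index were treated in \cite{BKMN1,BKMZ}, and modular completions of false theta functions of any rank were constructed in \cite{BKMN,BN}.

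These decompositions provide an expression for each coefficient. They leave open whether the expression is unique, when it collapses to a modular object, and which relations hold between different coefficients. We answer these questions.

Let $F$ be the field of modular functions for subgroups of finite index in $\SL_2(\Z)$. Thus $\widetilde F:=F[\eta^{\pm1},E_2]$ is the ring of meromorphic quasimodular forms. We call the elements of $\cE:=\widetilde F[q^c:c\in\Q]$ \emph{elementary}. Poles may move with $\tau$, so we work on a small disc $U\subset\H$. Let $\D$ be the field of all meromorphic functions on $U$ that satisfy an algebraic differential equation over $\C$. It contains $\cE$ by Ramanujan's differential equations. Functions outside $\D$ are called \emph{hypertranscendental}.

For a meromorphic Jacobi form $\phi$ of index $m\in\Z\setminus\{0\}$ (see Section \ref{sec:jacobi}), let $\CT(\phi):=\int_C\phi\,dz$, where $C\subset\C/\Z$ is a horizontal circle that meets no pole for $\tau\in U$. Call $\phi$ \emph{reduced} if
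\[
\phi(-z;\tau)=\phi(z;\tau)=\phi\left(z+\tfrac1{2m};\tau\right).
\]
Our first main result makes no assumption on the poles or on the signs of the indices.

\begin{theorem}\label{thm:one}
Let $\phi_1,\dots,\phi_p$ be reduced meromorphic Jacobi forms of weight $\frac12$ and non-zero indices $m_1,\dots,m_p$, where $m_i/m_j$ is a rational square only if $m_i=m_j$. Then $\CT(\phi_1),\dots,\CT(\phi_p)$ are algebraically dependent over $\D$ if and only if, for some $m$, a non-trivial $F$-linear combination of the $\phi_i$ of index $m$ is holomorphic in $z$.
\end{theorem}

\begin{remarks}
1. The hypotheses are only normalizations. By Lemma \ref{lem:reduce}, any finite family of Fourier coefficients of forms of non-zero index, and of derivatives of such coefficients, can be brought into this shape. So all algebraic differential relations among them are generated by linear ones. These come from affine substitutions in $z$, the residue theorem, the heat operator, and the theta decomposition.

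2. For $m<0$, a form that is holomorphic in $z$ vanishes. A reduced form of weight $\frac12$ and given negative index is therefore determined by its constant term, even modulo $\D$.
\end{remarks}

Theorem \ref{thm:one} yields a sharp form of the theorem of \cite{BCR}. A \emph{false theta series} is a series $\sum_{n\ge1}g(n)n^jq^{cn^2}$ with $c\in\Q_{>0}$, $j\in\N_0$, and $g\colon\Z\to\C$ periodic with $g(-n)=(-1)^{j+1}g(n)$. The opposite parity gives quasimodular forms, up to a constant.

\begin{theorem}\label{thm:KW}
\begin{enumerate}
\item Any basis $(\Theta_i)$ of the $\C$-span of the false theta series is algebraically independent over $\D$. Each Fourier coefficient of a Jacobi form of negative index with poles at torsion points has exactly one expression $c_0+\sum_ic_i\Theta_i$ with $c_i\in\D$, and in it all $c_i$ are elementary. Conversely, each $\Theta_i$ is a linear combination of such Fourier coefficients over $\Frac(\widetilde F)$.
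\item Let $M\in\N_0$, $N\in\N$, $m:=\frac{M-N}2\ne0$, and $h_r:=q^{-r^2/4m}\chi(M,N,r;\tau)$. Then
\[
h_{r+2m}\equiv h_{-r}\equiv(-1)^Nh_r\pmod{\cE},
\]
and there are no further relations. That is, the $h_r$ with $0\le r\le|m|$, omitting $r=0$ if $N$ is odd, and all of their derivatives are algebraically independent over $\D$.
\end{enumerate}
\end{theorem}

Thus $\chi(M,N,r;\tau)$ is elementary if $M$ and $N$ are odd and $M-N$ divides $r$. In every other case, including all those of \cite{BCR}, it is hypertranscendental.

Our second main result concerns Jacobi forms $\phi$ in $n$ elliptic variables whose index $Q$ is a definite quadratic form and whose poles lie on torsion hyperplanes. For $a\in\R^n$, let $\CT_a(\phi)$ be the mean value of $\phi(a\tau+b;\tau)$ over $b\in\R^n$. It is locally constant in $a$ outside a locally finite family of affine hyperplanes, the \emph{walls}. We measure distances by $|Q|^{1/2}$ and let $\av\phi$ be the average of $\CT_a(\phi)$ over a small ball centered at $a=0$.

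For a wall $W\not\ni0$, consider the jump of $\CT_a(\phi)$ as $a$ crosses $W$ away from the origin. Let $J_W(\phi)$ be its average over a small ball in $W$, centered at the point of $W$ nearest to the origin. For $\alpha>0$, put
\[
J_\alpha(\phi):=\sum_{\operatorname{dist}(0,W)=\alpha}J_W(\phi).
\]
Fix a sign. Let $\cA$ be the set of finite sums $\sum_i\av{\phi_i}$, where $\phi_i$ has $n_i\ge0$ elliptic variables, weight $n_i/2$, torsion poles, and a definite index of that sign.

\begin{theorem}\label{thm:matrix}
\begin{enumerate}
\item An element $\sum_i\av{\phi_i}$ of $\cA$ is a modular function if and only if $\sum_iJ_\alpha(\phi_i)=0$ for all $\alpha>0$. Otherwise it is hypertranscendental.
\item The set $\cA$ is an $F$-algebra, and it is linearly disjoint from $\D$ over $F$.
\item Every Fourier coefficient of a Jacobi form of definite matrix index with torsion poles, taken in any chamber, is either elementary or hypertranscendental.
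\end{enumerate}
\end{theorem}

\begin{remarks}
1. Wall-crossing writes any Fourier coefficient as $\sum_jb_jf_j$ with $f_j\in\cA$ and with $b_j\in\cE$ linearly independent over $F$. By (2), it is elementary exactly when every $f_j$ meets the criterion in (1).

2. For $n\ge2$ we do not treat indices that are not definite, or poles that are not torsion.
\end{remarks}

The criterion applies, for example, to all torus specializations of the character of the $\beta\gamma$-system, whose one-variable specialization $\phi_{0,N}$ motivated \cite{BCR}. Write $(x)_\infty:=\prod_{j\ge0}(1-xq^j)$.

\begin{corollary}\label{cor:bg}
Let $n\ge1$, and let $\ell_1,\dots,\ell_N$ be non-zero integral linear forms that span the dual of $\R^n$. Then the following function is hypertranscendental:
\[
\int_{[0,1]^n}\prod_{i=1}^N\frac1{\left(e(\ell_i(z))q^{1/2}\right)_\infty\left(e(-\ell_i(z))q^{1/2}\right)_\infty}\,dz.
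\]
\end{corollary}

Taking positive roots for the $\ell_i$ and replacing $q$ by $q^2$, this covers the vacuum parafermion characters of $\mathfrak{sl}_k$ at level $-k/2$ for all odd $k\ge3$. The case $k=3$ was computed in \cite{BKMZ}.

We use a functional equation to rule out differential equations, as in H\"older's theorem on the gamma function and in \cite{HS}. We attach to $\phi$ a completion depending on a second modular variable $w$. Its boundary values at real $w$ interpolate the modular transforms of the constant term, and they are too irregular to satisfy a polynomial relation. The use of a second variable is due to Bringmann and Nazaroglu \cite{BN}, and the Gaussian kernel follows \cite{ABMP,BKMN,Zw}. The irregularity is the self-similarity that Duistermaat \cite{Du} described for Riemann's function. Moving poles are controlled by a theorem of Corvaja and Zannier \cite{CZ}. The sums $J_\alpha$ play the part that \'Ecalle's alien derivations play for partial theta series \cite{HLSS}.

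Section 2 collects facts on differential algebra and Jacobi forms. We construct the completion in Section 3 and study theta series near the real line in Section 4. Section 5 contains the proofs of Theorems \ref{thm:one} and \ref{thm:KW}, and Section 6 those of Theorem \ref{thm:matrix} and Corollary \ref{cor:bg}.

\section{Preliminaries on differential algebra and Jacobi forms}

\subsection{Differentially algebraic functions}
A function lies in $\D$ exactly when it lies in a differential field of finite transcendence degree over $\C$. Put $D_x:=\frac1{2\pi i}\frac{\partial}{\partial x}$. Since $\eta\in\D$, we may replace $D_\tau$ by the derivation $\partial:=\eta^{-4}D_\tau$, which preserves $F$. In proving our results we may shrink $U$ freely. The next lemma is standard.

\begin{lemma}\label{lem:da}
\begin{enumerate}
\item If some functions and all their derivatives are algebraically independent over $\C$, then they are so over $\D$.
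\item Let $K$ be a $\partial$-stable field of meromorphic functions on $U$ with $K\cap\D=F$. Then $K$ and $\D$ are linearly disjoint over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the additivity of the differential transcendence degree \cite[Chapter II]{Ko}.

For (2), suppose that $b_0=\sum_{i=1}^ra_ib_i$ with $a_i\in K$ and $b_i\in\D$, where $b_1,\dots,b_r$ are linearly independent over $K$. We must show that $a_i\in F$. Let $B$ be the differential field generated by the $b_i$ over $K$. In the $r$-th tensor power of $B$ over $K$, which is a reduced differential ring, let $b_{ij}$ be the copy of $b_i$ in the $j$-th factor. Then $\det(b_{ij})_{1\le i,j\le r}\ne0$, so some minimal prime does not contain this determinant. Minimal primes are differential ideals. In the residue field, Cramer's rule expresses the $a_i$ rationally in the differentially algebraic elements $b_{ij}$ ($0\le i\le r$). Hence $a_i\in K\cap\D$.
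\end{proof}

\subsection{Jacobi forms}\label{sec:jacobi}
Let $\Lambda\subset\R^n$ be a lattice and $Q$ a definite quadratic form with $Q(\Lambda)\subset\Z$. We use real coordinates in which $Q(z)=m\,z\cdot z$. For $\lambda,\mu\in\Q\Lambda$, put
\[
\phi_{\lambda,\mu}(z;\tau):=e\big(Q(\lambda)\tau+2m\lambda\cdot z\big)\phi(z+\lambda\tau+\mu;\tau).
\]
A Jacobi form of weight $k\in\frac12\Z$ and index $Q$ satisfies $\phi_{\lambda,\mu}=\phi$ for $\lambda,\mu\in\Lambda$, and
\[
\phi\left(\frac z{c\tau+d};\gamma\tau\right)=\epsilon\,(c\tau+d)^ke\left(\frac{cQ(z)}{c\tau+d}\right)\phi(z;\tau)
\]
for all $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ in a subgroup of finite index, where $\epsilon$ is the multiplier of $\eta^{2k}$. We consider two classes.

\begin{itemize}
\item[(I)] \emph{One variable, arbitrary poles.} Here $n=1$, $\Lambda=\Z$, $m\in\Z\setminus\{0\}$, and
\[
\phi=\eta^{2k-2m}\vartheta^{2m}R(\eta^{-4}\wp,\eta^{-6}\wp')\quad\text{with }R\in F(X,Y).
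\]
This includes all quotients of holomorphic Jacobi forms of different indices. Fractional indices and elliptic characters, as for $\phi_{M,N}$, are removed by a substitution $z\mapsto Lz$ with $L\in\N$.
\item[(II)] \emph{Any number of variables, torsion poles.} Here $m=\pm1$ and $\phi=f\psi/\prod_i\vartheta(\ell_i(z);\tau)$, where $f\in\eta^jF$, $\psi$ is a holomorphic Jacobi form, and the $\ell_i$ are finitely many non-zero linear forms that are rational on $\Lambda$. For $n=0$ we put $\av\phi:=\phi$.
\end{itemize}

We use three standard facts (compare \cite{EZ,vI}).

\begin{itemize}
\item[(a)] Each $\phi_{\lambda,\mu}$ is a Jacobi form for a sublattice $L\Lambda$. The constant term of $\phi_{\lambda,0}$ is $q^{-Q(\lambda)}$ times the coefficient of $e(-2m\lambda\cdot z)$ in $\phi$. So every Fourier coefficient is a constant term, up to a power of $q$.
\item[(b)] The heat operator $\cH:=\eta^{-4}\big(D_\tau-\frac1{4m}\sum_iD_{z_i}^2\big)$ preserves the forms of weight $n/2$ and acts on constant terms as $\partial$. For $n=1$ it preserves reduced forms and raises the order of each pole by two.
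\item[(c)] In class (II), let $\nu$ be a unit vector proportional to a lattice vector, and write $z=s\nu+z'$ with $\nu\cdot z'=0$. The Laurent coefficients of $\phi$ at $s=0$ are polynomials in $E_2$ whose coefficients are forms of class (II) in $z'$. This is seen by expanding $\exp(\pi^2mE_2s^2/3)\phi$.
\end{itemize}

\begin{lemma}\label{lem:res}
If $u(\tau)$ is a pole of a form $\phi$ of class \textup{(I)}, depending holomorphically on $\tau\in U$, then $\Res_{z=u}\phi\in\D$. If $u\in\Q\tau+\Q$, then the residue is elementary.
\end{lemma}

\begin{proof}
The field $\mathcal K:=F(\eta,E_2,\vartheta,\vartheta',\wp,\wp')$ has finite transcendence degree. By the heat equation, it is stable under both partial derivatives. Some $z$-derivative $g$ of $1/\phi$ vanishes to first order along the curve $z=u(\tau)$, and there $u'=-g_\tau/g_z$. Hence the restrictions to this curve of the elements of $\mathcal K$ that are regular along it form a differential field of finite transcendence degree. This field contains the residue, which is a rational expression in $z$-derivatives of $g$ and of $g^j\phi$ for large $j$. The last claim follows from (a) and (c).
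\end{proof}

\begin{lemma}\label{lem:reduce}
Let $f_1,\dots,f_p$ be Fourier coefficients of forms of class \textup{(I)}. Then there are forms $\phi_i$ satisfying the hypotheses of Theorem \ref{thm:one}, and $c_i\in\Q$, $j_i\in\Z$, such that
\[
\partial^j\left(q^{c_i}\eta^{j_i}f_i\right)\equiv\CT(\cH^j\phi_i)\pmod\D\qquad\text{for all }j\ge0.
\]
If all poles are torsion points, then this holds modulo $\cE$.
\end{lemma}

\begin{proof}
Pass to constant terms by (a), and adjust the weights by powers of $\eta$. A substitution $z\mapsto Lz$ preserves the constant term and multiplies the index by $L^2$. So we can return to the lattice $\Z$ and make indices in the same square class equal. Finally, replace a form $\phi$ of index $m$ by the reduced form
\[
\phi^\sharp(z):=\frac1{4|m|}\sum_{\pm}\sum_{j\bmod 2m}\phi\left(\pm z+\frac j{2m}\right).
\]
This changes the constant term by a finite combination of residues. Now use Lemma \ref{lem:res} and (b).
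\end{proof}

\subsection{Poles and their monodromy}\label{sec:poles}
Consider finitely many forms of class (I), of indices $m_i$. Their poles are algebraic points of the universal elliptic curve over $F$. Enlarge the set of poles to a finite Galois-stable set that is also stable under $z\mapsto-z$ and all $z\mapsto z+\frac1{2m_i}$. Outside a finite union $\Sigma\subset\H$ of $\SL_2(\Z)$-orbits, these points are distinct and the forms have no other poles. We assume that $U$ avoids $\Sigma$.

Over $U$ the points lift to a set $\cP$ of holomorphic functions, finite modulo $\Z\tau+\Z$, which continue along every path in $\H\setminus\Sigma$. Choose $u_1,\dots,u_l\in\cP$ such that $1,\tau,u_1,\dots,u_l$ is a basis of the $\Q$-span of $\cP\cup\{1,\tau\}$. Each $u\in\cP$ is then uniquely of the form
\[
u=u^\circ+\alpha_u\tau+\beta_u,\qquad u^\circ\in\textstyle\sum_i\Q u_i,\quad\alpha_u,\beta_u\in\Q.
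\]
We call $(\alpha_u,\beta_u)$ the \emph{label} of $u$. Let $\sigma_u=1$ or $-1$ according as $u$ lies above or below $C$, and put
\begin{equation}\label{eq:av}
\av\phi:=\int_C\phi\,dz+\pi i\sum_{u\in\cP/\Z}(\sgn\alpha_u-\sigma_u)\Res_{z=u}\phi,\qquad\sgn0:=0.
\end{equation}
The sum is finite, so $\av\phi\equiv\CT(\phi)$ modulo $\D$. The map $\phi\mapsto\av\phi$ is $F$-linear, and $\av{\cH\phi}=\partial\av\phi$. By the residue theorem, \eqref{eq:av} does not depend on $C$. Hence the same formula, with each pole keeping its label, continues $\av\phi$ along any path in $\H\setminus\Sigma$. For torsion poles, \eqref{eq:av} is the average defined in Section 1.

We need the following theorem of Corvaja and Zannier (\cite[Theorem 2.1]{CZ}; see also \cite{Tr}). \emph{For a non-torsion section of a non-isotrivial complex elliptic scheme over a smooth affine curve, the loops along which the periods have trivial monodromy act on a logarithm of the section through a group isomorphic to $\Z^2$.}

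\begin{lemma}\label{lem:mono}
Let $\tau_0\in U$. For every $\gamma$ in some subgroup of finite index in $\SL_2(\Z)$, there is a path from $\tau_0$ to $\gamma\tau_0$ in $\H\setminus\Sigma$ along which the continuations $\widetilde u_i$ of the $u_i$ satisfy $(c\tau+d)\widetilde u_i(\gamma\tau)=u_i(\tau)$. At the end of this path, the point $u(\tau_0)/(c\tau_0+d)$ carries the label $(\alpha_u,\beta_u)\gamma^{-1}$, for each $u\in\cP$.
\end{lemma}

\begin{proof}
The $u_i$ are logarithms of $\Z$-independent sections of the universal elliptic curve, pulled back to a finite connected cover of $\Gamma_0\backslash(\H\setminus\Sigma)$, with $\Gamma_0$ torsion-free of finite index. The monodromy of the periods and of these logarithms is a group $G\subset\SL_2(\Z)\ltimes(\Z^2)^l$ whose image in $\SL_2(\Z)$ has finite index. This image acts absolutely irreducibly on $\Q^2$, so $G\cap(\Z^2)^l$ spans $\Q^2\otimes V$ for a subspace $V\subset\Q^l$.

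If $V\ne\Q^l$, then some non-zero integral combination of the sections has a logarithm that is fixed by all loops fixing the periods. This contradicts the theorem just quoted. So $G$ has finite index in $\SL_2(\Z)\ltimes(\Z^2)^l$, and we take the subgroup $G\cap\SL_2(\Z)$. For the last claim, note that $(c\tau+d)\widetilde u(\gamma\tau)$ is the element of $\cP$ with the same $u^\circ$ as $u$ and with label $(\alpha_u,\beta_u)\gamma$.
\end{proof}

\section{A modular completion of the constant term}

\subsection{Definition and modularity}
In this section, $\phi$ has weight $n/2$ and belongs to class (I) or (II). For fixed $\tau$, its poles lie on a family of hyperplanes
\[
H=\{z:\nu_H\cdot z=u_H^\circ+\alpha_H\tau+\beta_H\},
\]
which is stable under $\Lambda\tau+\Lambda$ and finite modulo this lattice. In class (I), these are the points of $\cP$ with their labels, and $\nu_H=1$. In class (II), we have $u_H^\circ=0$, the unit vector $\nu_H$ is proportional to a lattice vector, and $\alpha_H\nu_H,\beta_H\nu_H\in\Q\Lambda$.

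A \emph{marking} is a piecewise linear map $(A,B)\colon\C^n\to\R^n\times\R^n$ such that
\begin{gather*}
(A,B)(z+\lambda\tau+\mu)=(A,B)(z)+(\lambda,\mu)\quad\text{for }\lambda,\mu\in\Lambda,\\
\nu_H\cdot A=\alpha_H,\qquad\nu_H\cdot B=\beta_H\quad\text{in a neighborhood of each }H.
\end{gather*}
Locally the second condition has constant solutions; in class (II), take $(a,b)$ near the point $a\tau+b$. We patch these by a periodic partition of unity and interpolate linearly on a fine periodic triangulation. So markings exist, and they form a convex set. In class (II), the same construction in $a$ and $b$ separately gives a marking $(A(a),B(b))$ that is independent of $\tau$, such that $A$ maps a neighborhood of each wall into that wall.

Let $\H_m:=\{w\in\C:m\im w<0\}$. For $w\in\H_m\setminus\{\tau\}$, put
\[
\delta:=\tau-w,\qquad\kappa:=\sqrt{-2im\delta},\qquad t:=Aw+B,\qquad v:=\frac\kappa\delta(z-t),
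\]
so that $e^{-\pi v\cdot v}=e(Q(z-t)/\delta)$. We define the \emph{completion}
\begin{equation}\label{eq:hat}
\wh\phi(\tau,w):=\frac1{\vol\Lambda}\int_{\C^n/\Lambda}\omega,\qquad\omega:=\phi(z;\tau)\,e^{-\pi v\cdot v}\prod_{i=1}^ndz_i\wedge dv_i,
\end{equation}
where $\vol$ denotes the covolume. For $n=0$ this means $\wh\phi=\phi$.

Near $H$, the function $\nu_H\cdot v$ is holomorphic in $z$, so $\omega$ vanishes there and the poles cause no difficulty. Under $z\mapsto z+\lambda\tau$, the form $\omega$ is multiplied by $e(-Q(\lambda)w-2m\lambda\cdot t)$. Hence the integral converges, and
\begin{equation}\label{eq:fold}
\wh\phi=\frac1{\vol\Lambda}\int_{\C^n/(\Lambda\tau+\Lambda)}\theta_\Lambda(t;w)\,\omega,\qquad\theta_\Lambda(t;w):=\sum_{\lambda\in\Lambda}e\big(-Q(\lambda)w-2m\lambda\cdot t\big).
\end{equation}
Thus $\kappa^{-n}\wh\phi$ is single-valued and holomorphic in $w\ne\tau$. In class (II) it is also meromorphic in $\tau\in\H$.

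The form $\omega$ is the pullback of a closed holomorphic form in $(z,v)$. Along the linear homotopy between two markings, the pullback still vanishes near each $H$. By Stokes' theorem, $\wh\phi$ does not depend on the marking.

\begin{proposition}\label{prop:mod}
For $\gamma$ in a subgroup of finite index, we have $\wh\phi(\gamma\tau,\gamma w)=\epsilon\,\wh\phi(\tau,w)$ with $\epsilon^{24}=1$. In class \textup{(I)}, the labels at $\gamma\tau$ are those of Lemma \ref{lem:mono}. In class \textup{(II)}, for any $\gamma\in\SL_2(\Z)$, the function $\wh\phi(\gamma\tau,\gamma w)$ is a finite sum of completions of forms of index $Q$.
\end{proposition}

\begin{proof}
At $\gamma\tau$, use the marking that takes the value $(A,B)(z)\gamma^{-1}$ at $\widetilde z:=z/(c\tau+d)$. Then $\widetilde t=t/(cw+d)$. The new value of $\delta$ is $\widetilde\delta=\delta/((c\tau+d)(cw+d))$, and
\[
\frac{Q(\widetilde z-\widetilde t)}{\widetilde\delta}=\frac{Q(z-t)}\delta-\frac{cQ(z)}{c\tau+d}+\frac{cQ(t)}{cw+d}.
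\]
Moreover, $\prod_idz_i\wedge dv_i=(-\kappa/\delta)^n\prod_idz_i\wedge dt_i$ is multiplied by $\pm((c\tau+d)(cw+d))^{-n/2}$. In \eqref{eq:fold}, these factors cancel the automorphy factors of $\phi$ and of $\theta_\Lambda$, which has weight $n/2$ and index $-Q$. This proves the first claim.

For general $\gamma$, the same computation replaces $\phi$ by its transform $\psi$ under $\gamma$, and $\theta_\Lambda$ by a linear combination of the sums $\theta_{\Lambda+\lambda}$ over cosets in the dual lattice of $(\Lambda,Q)$. Unfolding and translating $z$ by $\lambda\tau$ shows that the integral with $\theta_{\Lambda+\lambda}$ is the completion of $\psi_{-\lambda,0}$.
\end{proof}

\subsection{The limit at infinity}

\begin{proposition}\label{prop:lim}
As $w\to\infty$ along a vertical line in $\H_m$, with $\re\kappa>0$, we have $\wh\phi(\tau,w)\to\av\phi(\tau)$. In class \textup{(II)}, the convergence is locally uniform in $\tau$, away from poles.
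\end{proposition}

\begin{proof}
We have $|\kappa|\to\infty$ and $\arg\kappa\to0$. Write $v=\kappa A-2im\kappa^{-1}S$, where $S:=z-A\tau-B$ is periodic. We claim that replacing $v$ by $\kappa A$ changes \eqref{eq:hat} by $o(1)$.

Both integrands vanish on a fixed periodic neighborhood of the poles, outside which $\phi\ll e^{C|\im z|^2}$ for some $C$. So the complement of a large compact set contributes $o(1)$ to both integrals. On the compact set,
\[
e^{-\pi v\cdot v}=e^{-\pi\kappa^2A\cdot A}\left(1+O\left(|A|+|\kappa|^{-2}\right)\right).
\]
Consider a simplex on which $A$ is affine of rank $k$. The integral of $|A|^j|e^{-\pi\kappa^2A\cdot A}|$ over it is $O(|\kappa|^{-k-j})$. If $k<n$, then $dv_1\wedge\dots\wedge dv_n=O(|\kappa|^{2k-n})$, and the simplex contributes $o(1)$. If $k=n$, then this form is $\kappa^ndA_1\wedge\dots\wedge dA_n+O(|\kappa|^{n-2})$. The claim follows.

In class (I), put $E(x):=\int_0^xe^{-\pi y^2}dy$. The new integrand is $-d\big(\phi\,(E(\kappa A)\mp\frac12)dz\big)$. Stokes' theorem on the half-cylinders above and below $C$ gives the value
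\[
\int_C\phi\,dz+2\pi i\sum_{u\in\cP/\Z}\left(E(\kappa\alpha_u)-\frac{\sigma_u}2\right)\Res_{z=u}\phi.
\]
This tends to \eqref{eq:av} by dominated convergence.

In class (II), use a marking $(A(a),B(b))$ and integrate over $b$ first. The map $A$ is homotopic to the identity through maps that preserve each wall, so we may replace it by the identity in the integral over each chamber. We obtain $\kappa^n\int_{\R^n}\CT_a(\phi)e^{-\pi\kappa^2a\cdot a}da$. Near the origin the chambers are cones, so this tends to $\av\phi$.
\end{proof}

\subsection{The derivative and the boundary values}
For $z'\perp\nu_H$, let $\phi_H(s,z')$ be the principal part at $s=u_H^\circ$ of $\phi_{\alpha_H\nu_H,\beta_H\nu_H}(s\nu_H+z')$. The integral \eqref{eq:hat} is linear over functions of $\tau$. By (c), we can therefore complete the coefficients of $\phi_H$ with respect to $z'$, which gives a rational function $\wh\phi_H(s)$. For $n=1$ this is just $\phi_H(s)$. Put $V_H:=\vol(\Lambda\cap\nu_H^\perp)/\vol\Lambda$, so that $V_H=1$ in class (I).

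\begin{proposition}\label{prop:der}
We have
\begin{equation}\label{eq:der}
\frac{\partial\wh\phi}{\partial w}=-\frac{\pi i\kappa}\delta\sum_{H\bmod\Lambda}V_H\,e(-m\alpha_H^2w)\Res_{s=u_H^\circ}\ \wh\phi_H(s)\left(\alpha_H-\frac s\delta\right)e\left(\frac{ms^2}\delta\right).
\end{equation}
\end{proposition}

\begin{proof}
Write $\dot v:=\partial v/\partial w$. Away from the hyperplanes, Cartan's formula gives $\partial\omega/\partial w=-d\Xi$, where
\[
\Xi:=\phi\,e^{-\pi v\cdot v}\sum_i\dot v_i\,dz_i\wedge\prod_{j\ne i}dz_j\wedge dv_j.
\]
Near a point that lies on two hyperplanes, two independent linear combinations of the $v_j$ are holomorphic in $z$. Hence $\Xi$ vanishes there. By Stokes' theorem, $\vol\Lambda\cdot\partial\wh\phi/\partial w$ is the sum, over $H$ modulo $\Lambda$, of the integrals of $\Xi$ over the boundary of a thin tube around $H$.

Fix $H$. Choose orthonormal coordinates with $z_1=\nu_H\cdot z$, and write $z_1=s+\alpha_H\tau+\beta_H$. On the tube, $v_1=\kappa(\alpha_H+s/\delta)$. So only the term $i=1$ of $\Xi$ survives, and
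\[
\dot v_1e^{-\pi v_1^2}=-\frac\kappa{2\delta}\left(\alpha_H-\frac s\delta\right)e\left(m\alpha_H^2\delta+2m\alpha_Hs+\frac{ms^2}\delta\right).
\]
For $n=1$, integration over $s$ now gives \eqref{eq:der}.

Let $n>1$. For each small $s$, the components of $(A,B)$ orthogonal to $\nu_H$ form a marking for the arrangement induced on $H$. The marking conditions hold on neighborhoods that are independent of $s$ and contain all poles of $\phi$ on the slice. By the homotopy argument above, we may use the marking for $s=0$ on every slice. Integrating first over $s$ and then over $z'$ gives the term of $H$ in \eqref{eq:der}.
\end{proof}

A \emph{unary theta series} is a series $\sum_{k\in\Z}(k+r)^ie(r'k+\rho(k+r)^2w)$ with $i\in\{0,1\}$ and $r,r',\rho\in\Q$, $\rho\ne0$. It lives on the half-plane $\rho\im w>0$, where it is modular of weight $i+\frac12$ on a congruence subgroup, and it is cuspidal if $i=1$ \cite{Sh}. In particular, it is $O(|\im w|^{-3/4})$ near $\R$. For each of the two half-planes, choose among these series a basis of their span. We call the chosen series $\theta_j$ ($j\ge1$) and their weights $k_j$.

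If $\lambda=\rho\nu_H\in\Lambda$, then $H+\lambda\tau$ has the label $(\alpha_H+\rho,\beta_H)$, and
\begin{equation}\label{eq:per}
\phi_{H+\lambda\tau}=e(-2m\rho\beta_H)\phi_H.
\end{equation}
The factor is a root of unity. Modulo $\Lambda$, the hyperplanes fall into finitely many orbits under such translations. Summing \eqref{eq:der} over each orbit gives a finite sum
\begin{equation}\label{eq:K}
\frac{\partial\wh\phi}{\partial w}=\sum_j\theta_j(w)K_j(\tau,w).
\end{equation}
Here $K_j$ is determined as follows: $\sum_j\theta_j(w')K_j(\tau,w)$ is the right side of \eqref{eq:der} with $e(-m\alpha_H^2w)$ replaced by $e(-m\alpha_H^2w')$. In class (I), each $K_j$ is holomorphic in $w$ near $\R$.

\begin{corollary}\label{cor:bdry}
Each branch of $\wh\phi$ extends continuously to real $w$. In class \textup{(II)}, so do its $\tau$-derivatives. For all $\gamma$ with $c\ne0$ in a subgroup of finite index,
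\[
\av\phi(\gamma\tau)=\epsilon\,\wh\phi(\tau,\gamma^{-1}\infty)\qquad\text{with }\epsilon^{24}=1.
\]
In class \textup{(I)}, the left side is continued along the path of Lemma \ref{lem:mono}.
\end{corollary}

\begin{proof}
By \eqref{eq:K} and induction on $n$, we have $\partial\wh\phi/\partial w\ll|\im w|^{-3/4}$, locally uniformly. This bound is integrable, which gives continuity. Cauchy's formula handles the $\tau$-derivatives. Now let $\gamma w\to\infty$ in Proposition \ref{prop:mod} and use Proposition \ref{prop:lim}.
\end{proof}

The points $\gamma^{-1}\infty$ are dense in $\R$. The following observation will let us recover principal parts from \eqref{eq:der}.

\begin{lemma}\label{lem:mom}
Let $\Phi(s)$ be a rational function that vanishes at $\infty$. Suppose that for two values of $\alpha$, the sum of the finite residues of $\Phi(s)(\alpha-sX)e(ms^2X)$ vanishes identically in $X$. Then $\Phi=0$.
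\end{lemma}

\begin{proof}
The residue sums of $\Phi(s)e(ms^2X)$ and of $s\Phi(s)e(ms^2X)$ both vanish. Expanding in $X$, so does that of $s^j\Phi(s)$ for every $j\ge0$. These sums are the Laurent coefficients of $\Phi$ at $\infty$.
\end{proof}

\section{Unary theta series near the real line}

Fix an interval $I=(x_0,\infty)$ lying to the right of $U$. Let $\Omega$ be the part of one of the two half-planes where $\re w\in I$. By Schwarz reflection, a holomorphic function on $\Omega$ that is continuous up to $I$ and vanishes on a dense subset of $I$ is zero. Let $T_j$ be a primitive of $\theta_j$. It extends continuously to $\R$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item The constant $1$ and the $\theta_j$ that live on $\Omega$ are linearly independent over the ring of holomorphic functions on $\Omega$ that are continuous up to $I$.
\item The functions $T_j|_I$, for both half-planes together, are algebraically independent over $C^1(I)$.
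\end{enumerate}
\end{lemma}

\begin{proof}
A relation involves finitely many $\theta_j$. Choose $L$ so that these have period $L$ and are modular on $\Gamma(L)$. Take $\gamma\in\Gamma(L)$ with $x:=\gamma\infty\in I$; such points are dense in $I$. Let $h\in L\Z$ vary so that $ch\to+\infty$. Then $\gamma(w+h)\to x$, and
\begin{equation}\label{eq:zoom}
\theta_j(\gamma(w+h))=\epsilon_j(cw+ch+d)^{k_j}\theta_j(w)
\end{equation}
with non-zero constants $\epsilon_j$.

(1) Put $\theta_0:=1$ and $k_0:=0$. Suppose that $\sum_jf_j\theta_j=0$ is a non-trivial relation, and let $k$ be the largest $k_j$ with $f_j\ne0$. Insert \eqref{eq:zoom}, divide by $(ch)^k$, and pass to the limit. We get $\sum_{k_j=k}\epsilon_jf_j(x)\theta_j=0$. So the $f_j$ with $k_j=k$ vanish on a dense subset of $I$, a contradiction.

(2) Let $R(x,X)\in C^1(I)[X_1,X_2,\dots]$ be non-zero, of least degree in $X$, with $R(x,T(x))=0$ on $I$. Its degree is positive. Let $k$ be the largest weight of a variable that occurs in $R$. For fixed $y\in\R$, we integrate \eqref{eq:zoom} along a semicircle from $0$ to $y$ and find
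\[
T_j(\gamma(y+h))-T_j(\gamma h)=\epsilon_j(ch)^{k_j-2}\big(T_j(y)-T_j(0)+o(1)\big).
\]
Also $\gamma(y+h)-\gamma h=O(h^{-2})$. Subtract the values of the relation at these two points and multiply by $(ch)^{2-k}$. Since $R$ is $C^1$, the limit is
\[
\sum_{k_j=k}\epsilon_j\frac{\partial R}{\partial X_j}(x,T(x))\,\big(T_j(y)-T_j(0)\big)=0\qquad(y\in\R).
\]
Differentiate in $y$ in the sense of distributions, and separate the positive from the negative frequencies. On each half-plane, the corresponding combination of the $\theta_j$ is then constant, so its coefficients vanish by (1). Hence $\frac{\partial R}{\partial X_j}(x,T(x))=0$ whenever $k_j=k$, first on a dense set and then on all of $I$. This contradicts the minimality of the degree.
\end{proof}

The next proof uses commutators in the manner of H\"ormander's bracket condition.

\begin{proposition}\label{prop:dense}
Let $K_j\colon I\to\C^p$ be finitely many real-analytic maps whose values together span $\C^p$. Let $Y=Z+\sum_jT_jK_j$, where $Z'=-\sum_jT_jK_j'$. Then no non-zero polynomial vanishes on $Y(I)$.
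\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of $P\in C^\infty(I)[y_1,\dots,y_p]$ with $P(x,Y(x))=0$ on $I$. For $P\in\mathcal I$, Lemma \ref{lem:theta} (2) shows that
\[
P\Big(x,Z(x)+\sum_jX_jK_j(x)\Big)=0
\]
identically in $x$ and $X$. Differentiate with respect to $X_j$ or $x$, and then put $X=T(x)$. Using the formula for $Z'$, we see that $\mathcal I$ is stable under $K_j\cdot\nabla_y$ and under $\partial/\partial x$. Taking commutators, it is stable under all $K_j^{(i)}\cdot\nabla_y$.

Fix $x\in I$. By analyticity, the vectors $K_j^{(i)}(x)$ span $\C^p$. So for $P\in\mathcal I$, all $y$-derivatives of $P(x,y)$ vanish at $y=Y(x)$. Hence $P=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:KW}}

\subsection{Proof of Theorem \ref{thm:one}}
A reduced form of weight $\frac12$ that is holomorphic in $z$ vanishes if $m<0$. If $m>0$, then the theta decomposition shows that it is an $F$-multiple of
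\[
\vartheta_m:=\sum_{k\in\Z}q^{mk^2}\zeta^{2mk}.
\]
In both cases its constant term lies in $F$. This proves one implication.

Now assume that for each $m$, the $\phi_i$ of index $m$ are linearly independent over $F$ modulo forms holomorphic in $z$. Fix $\cP$ and the labels as in Section \ref{sec:poles}.

\begin{proposition}\label{prop:overC}
Under this assumption, $\av{\phi_1},\dots,\av{\phi_p}$ are algebraically independent over $\C$.
\end{proposition}

\begin{proof}
Rational functions in $\eta^{-4}\wp$ and $\eta^{-6}\wp'$ that are linearly independent over $F$ stay independent over $\C$ when $\tau$ is specialized outside a discrete set. We apply this to the $\phi_i$ of each index $m$, together with $\vartheta_m$ if $m>0$. So we can fix $\tau=\tau_0\in U$ such that no non-trivial $\C$-linear combination of the $\phi_i(z;\tau_0)$ of one index is entire.

For each index, fix a branch of $\kappa$ near $I$. Put $Y(x):=(\wh\phi_i(\tau_0,x))_i$, and let $K_j(x)\in\C^p$ be the vector of coefficients of $\theta_j$ in \eqref{eq:K}. Integration by parts shows that $Y$ has the shape required in Proposition \ref{prop:dense}. We claim that the values of the $K_j$ span $\C^p$.

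Suppose that $(c_i)\in\C^p$ annihilates all these values. Fix $m$, put $\phi:=\sum_{m_i=m}c_i\phi_i$, and let
\begin{equation}\label{eq:Phi}
\Phi_\alpha(s):=\sum_{u\in\cP/\Z,\ \alpha_u=\alpha}\phi_u(s)\qquad(\alpha\in\Q),
\end{equation}
where $\phi_u$ is the principal part $\phi_H$ for $H=\{u\}$. For $\alpha\ne0$, take the coefficient of $e(-m\alpha^2w')$ in the description of the $K_j$ after \eqref{eq:K}. No other index contributes, because distinct indices lie in distinct square classes. Since $\phi$ is even, we have $\phi_{-u}(s)=\phi_u(-s)$, so $u$ and $-u$ contribute equally. Hence the residues of
\[
\Phi_\alpha(s)\left(\alpha-\frac s\delta\right)e\left(\frac{ms^2}\delta\right)
\]
have sum zero, identically in $\delta$. By \eqref{eq:per}, $\Phi_\alpha$ is periodic in $\alpha$. Lemma \ref{lem:mom} now shows that $\Phi_\alpha=0$ for all $\alpha$. Using \eqref{eq:per} again,
\[
0=\Phi_{\alpha+k}=\sum_{u\in\cP/\Z,\ \alpha_u=\alpha}e(-2mk\beta_u)\phi_u\qquad(k\in\Z).
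\]
By Fourier inversion, the sum of the $\phi_u$ with $\alpha_u=\alpha$ and with $\beta_u$ in a given class modulo $\frac1{2m}$ vanishes. As $\phi$ is reduced, $\phi_{u+1/2m}=\phi_u$. So the sum of the $\phi_u$ with any given label vanishes. Its terms are principal parts at distinct points $u^\circ(\tau_0)$, so each of them is zero. Thus $\phi(z;\tau_0)$ is entire, and all $c_i$ vanish. This proves the claim.

Finally, suppose that $P(\av{\phi_1},\dots,\av{\phi_p})=0$ with $P\ne0$. The relation persists under analytic continuation. By Corollary \ref{cor:bdry}, the non-zero polynomial $\prod_\epsilon P(\epsilon_1y_1,\dots,\epsilon_py_p)$, where the $\epsilon_i$ run over all $24$th roots of unity, vanishes at $Y(x)$ for a dense set of $x\in I$. By continuity it vanishes on $Y(I)$, contrary to Proposition \ref{prop:dense}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:one}]
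For each $m$, consider the reduced forms of weight $\frac12$ and index $m$ with poles in $\cP$, modulo those holomorphic in $z$. They form a module over the ring $F[\partial]$ of differential operators, with $\partial$ acting as $\cH$. This module is torsion-free, because $\cH$ raises pole orders. The ring $F[\partial]$ is a left and right principal ideal domain, so finitely generated torsion-free modules over it are free \cite[Chapter 3]{Ja}. Choose a basis of the submodule generated by the $\phi_i$ of index $m$. Let $\psi_1,\psi_2,\dots$ be forms representing these bases, for all $m$.

Proposition \ref{prop:overC} applies to any finite set of the forms $\cH^j\psi_k$. So the functions $\partial^j\av{\psi_k}$ are algebraically independent over $\C$, and hence over $\D$ by Lemma \ref{lem:da} (1). Up to summands in $\D$, the $\CT(\phi_i)$ are linearly independent linear forms in these functions, with coefficients in $F$. They are therefore algebraically independent over $\D$.
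\end{proof}

\subsection{Proof of Theorem \ref{thm:KW}}

\begin{proof}[Proof of \textup{(1)}]
Let $\phi$ be reduced of index $-D<0$, with torsion poles. We move $C$ to $\pm i\infty$ in \eqref{eq:av}, where the integral tends to $0$, and average the results. This gives the residue formula of \cite{BRZ} in the form
\begin{equation}\label{eq:BRZ}
\av\phi=\pi i\sum_{u\in\cP/\Z}\sgn(\alpha_u)\Res_{z=u}\phi=2\pi i\sum_{\alpha>0}q^{D\alpha^2}\Res_{s=0}\ e(2D\alpha s)\Phi_\alpha(s),
\end{equation}
with $\Phi_\alpha$ as in \eqref{eq:Phi}. The coefficient of $s^{-j-1}$ in $\Phi_\alpha$ lies in $\widetilde F$. It is periodic in $\alpha$ and has parity $(-1)^{j+1}$. So \eqref{eq:BRZ} is an $\widetilde F$-linear combination of false theta series. With Lemma \ref{lem:reduce}, this gives the existence of the expression.

Now let $D$ be squarefree, and let $L$ and $J$ be even. The series
\begin{equation}\label{eq:false}
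\sum_{\alpha\in\frac1L\N}g(\alpha)\alpha^jq^{D\alpha^2},\qquad0\le j<J,\quad g\colon\tfrac1L\Z/L\Z\to\C\ \text{ of parity }(-1)^{j+1},
\end{equation}
are spanned by $JL^2/2$ of them. Let $\Lambda_*:=\Z\tau+\frac1{2D}\Z$. Let $V$ be the $F$-space of reduced forms of weight $\frac12$ and index $-D$ whose poles lie in $\frac1L\Lambda_*$ and have order at most $J$.

Modulo $\Lambda_*$, the function $\vartheta_D$ has one simple zero, at a half period. Multiplication by $\vartheta_D/\eta^2$ therefore identifies $V$ with a space of even $\Lambda_*$-elliptic functions. They may have poles of order at most $J$ at the $L$-torsion points, except that the bound at that half period is $J-2$. Counting rational functions of the Weierstrass function of $\Lambda_*$, we find
\[
\dim V=1+\frac{L^2-4}2\,J+4\cdot\frac J2-1=\frac{JL^2}2.
\]
Take a basis of $V$ for each of finitely many squarefree $D$. By Theorem \ref{thm:one}, the resulting functions $\av\phi$ are algebraically independent over $\D$. By \eqref{eq:BRZ}, they are $\widetilde F$-linear combinations of the same number of series \eqref{eq:false}. So the matrix of coefficients is invertible over $\Frac(\widetilde F)$, and these series are algebraically independent over $\D$.

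Any finite set of false theta series lies in the $\C$-span of such a collection. This gives the independence of the $\Theta_i$, and with it the uniqueness. The converse follows by inverting the matrix, since $\av\phi$ is the mean of two constant terms.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
We have $\phi_{M,N}(z+\tau)=(-1)^Nq^{-m}\zeta^{-2m}\phi_{M,N}(z)$ and $\phi_{M,N}(-z)=(-1)^N\phi_{M,N}(z)$. The congruences follow from these identities and Lemma \ref{lem:res}.

The function $\psi_r:=(\phi_{M,N})_{-r/2m,0}$ has period $1$ and constant term $h_r$. Modulo $\Z$, its poles are the points $\alpha\tau$ with $\alpha=k+\frac r{2m}$ and $k\in\Z$. They have order $N$, with leading coefficient $(-1)^{Nk}q^{-m\alpha^2}$ times that of $\phi_{M,N}$ at $0$.

For $0<r<|m|$, the poles of $\psi_r(z)$ and $\psi_r(-z)$ are disjoint. For $r=|m|$, and for $r=0$ with $N$ even, the poles coincide and the leading coefficients are equal. So $\psi_r(z)+\psi_r(-z)$ has poles for each $r$ in the statement. On a horizontal line they form a single $\Z$-orbit, so averaging over real translations cannot cancel them.

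Rescale $z$ by a common factor and pass to reduced forms, as in Lemma \ref{lem:reduce}. Each resulting form has a pole. Forms with different $r$ have no common pole, since the sets $\pm\frac r{2m}+\Z$ are disjoint. As $\cH$ raises pole orders, their images under all $\cH^j$ are linearly independent modulo forms holomorphic in $z$. Theorem \ref{thm:one} now gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:matrix}}

All forms in this section are of class (II), with a fixed $m=\pm1$. Near $a=0$, the function $\CT_a(\phi)$ is constant along rays, so $\av\phi$ is also a limit of Gaussian averages. Hence it is multiplicative for products of forms in separate variables. Together with (b), this shows that $\cA$ is an $F$-algebra that is stable under $\partial$. Its elements are meromorphic on $\H$, and they are Laurent series in a root of $q$ near $i\infty$.

Take $\Omega\subset\H_m$ as in Section 4. We view completions as functions on $U\times\Omega$, with the principal branch of $\kappa$. Let $\wh\cA$ be their span.

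\subsection{Completion preserves all relations}

\begin{lemma}\label{lem:iso}
The assignment $\av\phi\mapsto\wh\phi$ extends to an isomorphism of $F$-algebras $\cA\to\wh\cA$, $f\mapsto\wh f$, which commutes with $\partial$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_p$ be monomials in functions $\partial^j\av\phi$, and let $g_1,\dots,g_p$ be the same monomials in the $\partial^j\wh\phi$. Let $V,V'\subset\C^p$ be the spaces of linear relations among the $f_i$ and among the $g_i$. It suffices to show that $V=V'$. Proposition \ref{prop:lim} gives $V'\subset V$.

Let $(c_i)\in V$. By Corollary \ref{cor:bdry}, the product $\prod_\epsilon\sum_ic_i\epsilon_ig_i$ over all tuples of $24$th roots of unity vanishes for a dense set of $w\in I$. Hence it vanishes identically, and so does one of its factors. Thus $V$ is covered by finitely many subspaces of dimension $\dim V'$, which forces $V=V'$.
\end{proof}

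Let $\cR_0$ be the ring generated by $\wh\cA$ and the meromorphic functions of $\tau\in U$, and let $\cR:=\cR_0[\kappa^{-1}]$. Since $u_H^\circ=0$, the coefficients $K_j$ in \eqref{eq:K} lie in $\kappa^{-1}\cR_0[\kappa^{-2}]$. By the product rule, every $g\in\cR$ therefore satisfies
\[
\frac{\partial g}{\partial w}=\xi_0g+\sum_{j\ge1}\theta_j(w)\,\xi_jg
\]
for certain $\xi_jg\in\cR$, almost all zero. These are unique by Corollary \ref{cor:bdry} and Lemma \ref{lem:theta} (1). So the $\xi_j$ are derivations that commute with $\partial$, and we extend them to $\Frac(\cR)$. The derivation $\xi_0$ kills $\cR_0$ but not $\kappa$. Hence $\kappa$ is transcendental over $\Frac(\cR_0)$.

\begin{proposition}\label{prop:kernel}
For $f\in\Frac(\cA)$, the following are equivalent:
\[
\textup{(i)}\ f\in\D;\qquad\textup{(ii)}\ \xi_j\wh f=0\text{ for all }j\ge1;\qquad\textup{(iii)}\ f\in F.
\]
\end{proposition}

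\begin{proof}
Clearly (iii) implies (i).

Assume (i), and take an equation $P(f,\partial f,\dots,\partial^rf)=0$ over $\C$ of least order, and then of least degree. By Lemma \ref{lem:iso}, it also holds for $\wh f$. Applying $\xi_j$, we get
\[
\sum_{i=0}^rp_i\,\partial^i\big(\xi_j\wh f\big)=0\qquad\text{with }p_i\in\Frac(\wh\cA),\ p_r\ne0.
\]
Now $\xi_j\wh f$ is a polynomial in $\kappa^{-1}$ over $\Frac(\cR_0)$ without constant term. On non-zero polynomials of this kind, $\partial$ raises the degree by exactly two. The term of top degree in the sum cannot cancel, so $\xi_j\wh f=0$. This is (ii).

Assume (ii), and write $f=f_1/f_2$ with $f_i\in\cA$. Then $\wh f$ is independent of $w$, so $\wh f_1=f\wh f_2$ by Proposition \ref{prop:lim}. Let $\gamma\in\SL_2(\Z)$, and continue this identity analytically to $(\gamma\tau,\gamma w)$. By Proposition \ref{prop:mod}, it becomes $\wh g_1=f(\gamma\tau)\wh g_2$ with $g_1,g_2\in\cA$ and $g_2\ne0$. Letting $w\to\infty$, we get $f(\gamma\tau)=g_1/g_2$. So $f$ is meromorphic at every cusp.

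For $\gamma$ in a subgroup of finite index, the $g_i$ arise from the $f_i$ by multiplying their summands $\av\phi$ by $24$th roots of unity. Hence $f$ has a finite orbit under $\SL_2(\Z)$, and $f\in F$.
\end{proof}

\subsection{Wall-crossing}
Let $W=\{\nu\cdot a=\alpha\}$ be a wall, with $\nu$ a unit vector, and let $\alpha\nu+a'\in W$ lie on no other wall. By the residue theorem, the jump of $\CT_a(\phi)$ at this point in the direction $\nu$ is
\begin{equation}\label{eq:jump}
-2\pi i\,q^{-m\alpha^2}\sum_HV_H\Res_{s=0}\ e(-2m\alpha s)\CT_{a'}\big(\phi_H(s,\cdot)\big).
\end{equation}
The sum runs over the $H$ modulo $\Lambda$ that lie over $W$, oriented so that $\nu_H=\nu$.

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Part (2) follows from Proposition \ref{prop:kernel} and Lemma \ref{lem:da} (2).

For (3), note that $\CT_a(\phi)-\av\phi$ is a finite combination of jumps \eqref{eq:jump}, and that $\alpha^2\in\Q$. By (a), (c), and induction on $n$, every Fourier coefficient $h$ lies in $\cE\cA$. Write $h=b_0+\sum_ib_if_i$ with $b_i\in\cE$, where $1$ and the $f_i\in\cA$ are linearly independent over $F$. If $h\in\D$, then (2) gives $h=b_0$.

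For (1), let $f=\sum_i\av{\phi_i}$. Orient all hyperplanes so that $\alpha_H\ge0$. For $\alpha>0$, put
\[
\Psi_\alpha(s):=\sum_i\sum_{H:\ \alpha_H=\alpha}V_H\av{\phi_{i,H}(s,\cdot)},
\]
where $H$ runs over the hyperplanes of $\phi_i$ modulo its lattice. Define $\wh\Psi_\alpha$ in the same way from the $\wh\phi_{i,H}$. Both are polynomials in $1/s$ without constant term.

For each $\alpha>0$, both are constant along a progression $\alpha+\rho\N_0$ with $\rho>0$. Indeed, take for $\rho$ a sufficiently divisible multiple of $\alpha$. Only the directions $\nu_H$ whose labels are rational multiples of $\alpha$ contribute, and \eqref{eq:per} applies to each of these finitely many directions.

We now have three equivalences. First, \eqref{eq:jump} gives
\[
\sum_iJ_\alpha(\phi_i)=-2\pi i\,q^{-m\alpha^2}\Res_{s=0}\ e(-2m\alpha s)\Psi_\alpha(s).
\]
Along a progression, the residue is a polynomial in $\alpha$ whose coefficients are non-zero multiples of those of $\Psi_\alpha$. So the left side vanishes for all $\alpha>0$ if and only if all $\Psi_\alpha$ vanish.

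Second, the coefficients of $\Psi_\alpha$ lie in $\widetilde F\cA$, which equals $\widetilde F\otimes_F\cA$ by (2). By Lemma \ref{lem:iso} and Proposition \ref{prop:lim}, we have $\Psi_\alpha=0$ if and only if $\wh\Psi_\alpha=0$.

Third, by \eqref{eq:der}, the coefficient of $e(-m\alpha^2w')$ in $\sum_{j\ge1}\theta_j(w')\xi_j\wh f$ is
\[
-\frac{\pi i\kappa}\delta\Res_{s=0}\ \wh\Psi_\alpha(s)\left(\alpha-\frac s\delta\right)e\left(\frac{ms^2}\delta\right).
\]
Since $1$ and the $\theta_j$ are linearly independent, all $\xi_j\wh f$ vanish if and only if these coefficients vanish for all $\alpha>0$. As $\delta$ is transcendental over $\Frac(\cR_0)$, Lemma \ref{lem:mom} shows that this happens if and only if all $\wh\Psi_\alpha$ vanish. Proposition \ref{prop:kernel} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bg}]
Let $\phi$ be the integrand. By the triple product formula, $q^{N/24}\eta^n\phi$ is a form of class (II), of weight $n/2$ and index $-\frac12\sum_i\ell_i^2$. Its walls are given by $\ell_i(a)\in\frac12+\Z$, and the integral is $\av\phi$. The walls nearest to the origin are $\pm\ell_i(a)=\frac12$ with $\ell_i$ of maximal length. Let $\alpha$ be their distance from the origin.

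Let $W$ be one of these walls, and let $a$ be close to the point of $W$ nearest to the origin. By the Cauchy--Schwarz inequality, $|\ell_j(a)|<\frac12$ unless $\ell_j=\pm\ell_i$. As $\tau\to i\infty$, the function $\phi(a\tau+b)$ therefore tends to $1$ if $a$ is on the inner side of $W$, and to $0$ if $a$ is on the outer side, uniformly in $b$. So $J_W(\phi)\to-1$ for each such wall, and $J_\alpha(\phi)\ne0$. Now apply Theorem \ref{thm:matrix} (1).
\end{proof}

\end{document}
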